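# Forward Instability of the Lyapunov Modes in Hard-Ball Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward-time stability of the Lyapunov vectors and modes generated by Gram–Schmidt orthonormalization is determined exactly for hard-ball systems. At almost every phase point, any $m$-dimensional sum of Gram–Schmidt spaces, zero modes excluded, grows with the $m$ *largest* Lyapunov exponents, whichever exponents label those spaces. The results hold on a torus for any particle number, dimension, masses and density, and for the quasi-one-dimensional system with hard end walls. They disprove the mode tangent dynamics proposed by Robinson and Morriss and supply the correct growth law. We also prove that every prescribed set of tangent vectors almost surely grows at the maximal rates. Both results follow from a general theorem: the Oseledec spaces almost surely satisfy no polynomial identity beyond those imposed by the symplectic form.

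## 1 Introduction

This paper concerns the evolution of the Lyapunov modes of hard-ball systems under the exact tangent flow. The modes are the delocalized, wave-like Lyapunov vectors attached to the exponents nearest zero. The standard numerical scheme [1] produces them by repeated orthonormalization, and general theory then fixes their growth rates only for $t\to-\infty$. Their meaning as physical perturbations depends on what happens for $t\to+\infty$.

The spatial structure of the modes has been explained by random matrix models [2], kinetic theory [3] and a Goldstone mechanism [4], and it was classified in Ref. [5]. Their tangent dynamics was taken up by Robinson and Morriss [6], who proposed that the span of the modes is invariant and evolves by a block triangular matrix modelled on that of the zero modes. They deduced that each mode space is an Oseledec space, with the same exponent in both directions of time. Their numerical tests were inconclusive, because discrepancies could not be distinguished from numerical instability.

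Later work argued that the form of the modes is preserved up to errors linear in the wavenumber [7]. Computations of covariant Lyapunov vectors [8] have indicated that these differ from the Gram–Schmidt vectors, also in the mode region [9]. We know of no proof of this for hard balls, and of no determination of the forward exponents. Complete hyperbolicity [10, 11] shows that the relevant exponents are nonzero, but does not decide which one a given vector has. Convergence theorems for the numerical schemes [1, 12] concern almost every initial vector, so they do not cover a vector determined by the trajectory itself. The theory of random matrix products does treat every fixed vector [13, 14], but it relies on independence.

Here we settle the question for the deterministic dynamics. We prove that the forward exponents of the Gram–Schmidt spaces are as large as their dimension permits, and we obtain the corresponding law when the faster Lyapunov vectors are projected out, as in the tests of Ref. [6]. Ergodicity is not assumed, and no values of the masses or radii are excluded.

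The main idea is that each collision involves a new square root. A polynomial identity holding with positive probability must therefore survive the replacement of a collision by its unphysical conjugate, and this forces the identity to be invariant under the whole symplectic group. The description of complexified hard-ball trajectories by quadratic field extensions is due to Simányi and Szász [10]. Related viewpoints appear in the study of algebraic billiard correspondences [15] and of rational invariants of symplectic maps [16].

## 2 Lyapunov Vectors and Modes

### 2.1 Hard-Ball Systems

Consider $N\ge2$ hard balls on a flat torus of dimension $d\ge2$. Set the total momentum to zero and factor out uniform translations. In the kinetic energy metric the system is a *cylindric billiard* [11].

Such a billiard is specified by a Euclidean space $X$ of dimension $n+1$, a lattice in $X$, and a periodic, locally finite family of cylinders
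$$c=\{q\in X:\ |Pq-a|<r\}. \tag{2.1}$$
Here $P$ is the orthogonal projection onto a $d$-dimensional subspace $B_c$, called the base of $c$, and $a\in B_c$. A point moves freely outside the cylinders and reflects specularly from them.

We write $\xi=(q,v)$ for a state, with $q$ in a fixed fundamental domain, and $\phi^t$ for the flow. Unless stated otherwise, "almost every" refers to Liouville measure on an arbitrary fixed shell $|v|=v_0>0$. Almost every trajectory is *regular*: it has finitely many collisions in finite time, and none is tangential or involves two cylinders.

We make one assumption, a trajectory version of the non-splitting property of Simányi and Szász (see Ref. [11]).

**(C)** *For almost every $\xi$, the bases of the cylinders hit at positive times span $X$, and cannot be divided into two nonempty, mutually orthogonal families.*

By invariance of the measure, the same then holds after any given time. Appendix A verifies (C) for all hard-ball systems on a torus. It also covers the quasi-one-dimensional disk system with hard walls in $x$ and periodic boundaries in $y$, called the HP system.

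### 2.2 Tangent Space Dynamics

Free flight acts on tangent vectors by $S_t(\delta q,\delta v)=(\delta q+t\,\delta v,\delta v)$. At a collision put $\nu=Pq-a$ and $\mu=\nu\cdot v$. The velocity is reflected by $O_\nu=I-2\nu\nu^T/r^2$. The tangent map is $(O_\nu\oplus O_\nu)N_\nu$, where
$$N_\nu(\delta q,\delta v)=(\delta q,\ \delta v+\Theta_\nu\delta q),\qquad 
\Theta_\nu=-\frac{2}{r^2\mu}(\mu I-\nu v^T)P(\mu I-v\nu^T). \tag{2.2}$$
The matrix $\Theta_\nu$ is symmetric, and
$$\Theta_\nu v=0,\qquad \Theta_{-\nu}=-\Theta_\nu . \tag{2.3}$$

A family of subspaces is *covariant* if it is preserved by the tangent flow $D_\xi\phi^t$. The $2n$-dimensional space $\mathcal T_\xi=v^\perp\oplus v^\perp\subset X\oplus X$ is covariant. So is its orthogonal complement, which consists of zero modes. We therefore restrict attention to $\mathcal T_\xi$. The tangent flow preserves the standard symplectic form $\omega$, and we denote the symplectic group of $\mathcal T_\xi$ by $Sp(\mathcal T_\xi)$. This group acts trivially on the zero modes.

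### 2.3 Lyapunov Exponents and Vectors

The logarithm of the factor $1/\mu$ in Eq. (2.2) is integrable, so the multiplicative ergodic theorem [17] applies. Let $\lambda^{(1)}>\dots>\lambda^{(l)}$ be the distinct exponents on $\mathcal T_\xi$, and let $\lambda_1\ge\dots\ge\lambda_{2n}$ list them with multiplicity. They may depend on the trajectory.

Let $W^{(j)}_\xi$ be the covariant Oseledec spaces, and put
$$V^{(j)}_\xi=W^{(1)}_\xi\oplus\dots\oplus W^{(j)}_\xi,\qquad U^{(j)}_\xi=V^{(j)}_\xi\cap\big(V^{(j-1)}_\xi\big)^\perp , \tag{2.4}$$
with $V^{(0)}_\xi=\{0\}$. The $U^{(j)}_\xi$ are the *Gram–Schmidt spaces* produced by the numerical scheme. The mode spaces are among them. They satisfy $JU^{(j)}_\xi=U^{(l+1-j)}_\xi$, where $J(\delta q,\delta v)=(\delta v,-\delta q)$ [5, 6]. For an index set $\mathcal S$ we write $U^{\mathcal S}_\xi=\bigoplus_{j\in\mathcal S}U^{(j)}_\xi$.

Fix $0\le j_0<l$ and let $p=\dim V^{(j_0)}_\xi$. Let $\Pi_t$ be the orthogonal projection onto the orthogonal complement of $V^{(j_0)}_{\phi^t\xi}$, and define
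$$\Phi_t=\Pi_t\,D_\xi\phi^t . \tag{2.5}$$
For $j_0=0$ this is the tangent flow. For $j_0>0$ it is, up to normalization, the modified dynamics of Ref. [6, Sec. 5.1].

We say that $\Phi_t$ has *rates* $\alpha_1\ge\dots\ge\alpha_m$ on a subspace $H$ if $H$ has a basis $h_1,\dots,h_m$ with the following property. For each nonzero combination $h$, the limit of $t^{-1}\log\|\Phi_th\|$ as $t\to+\infty$ is $\alpha_b$, where $b$ is the first index with nonzero coefficient.

### 2.4 Statement of Results

**Theorem 1.** *For almost every $\xi$, every $j_0$ and every $\mathcal S\subset\{j_0+1,\dots,l\}$, the rates of $\Phi_t$ on $U^{\mathcal S}_\xi$ are $\lambda_{p+1},\dots,\lambda_{p+m}$, where $m=\dim U^{\mathcal S}_\xi$. In particular, the tangent flow has rates $\lambda_1,\dots,\lambda_m$ on every $m$-dimensional sum of Gram–Schmidt spaces.*

**Theorem 2.** *Let $H\subset X\oplus X$ be any fixed subspace, and let $H_\xi$ be its orthogonal projection to $\mathcal T_\xi$. For almost every $\xi$, the tangent flow has rates $\lambda_1,\dots,\lambda_m$ on $H_\xi$, where $m=\dim H_\xi$.*

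Both are derived in Sec. 5 from the following result.

**Theorem 3.** *Let $Z^1_\xi,\dots,Z^s_\xi$ be measurable covariant subspaces of $\mathcal T_\xi$. Let $f(\xi;u_1,\dots,u_s)$ be a polynomial in $\xi$ and in tangent vectors $u_1,\dots,u_s$. For almost every $\xi$, if $f(\xi;\cdot)$ vanishes on $Z^1_\xi\times\dots\times Z^s_\xi$, then it vanishes on $gZ^1_\xi\times\dots\times gZ^s_\xi$ for every $g\in Sp(\mathcal T_\xi)$.*

## 3 Algebraic Collision Dynamics

We complexify $X$ and extend the dot product bilinearly. Fix an orthonormal basis, and a countable algebraically closed field $k\subset\mathbb C$ containing the coordinates of the lattice and of all the data $P,a,r$.

A point is *generic* if its coordinates are algebraically independent over $k$. Lebesgue almost every real point is generic. A *generic point of a hypersurface*, the latter irreducible and defined over $k$, is a point of it that lies on no smaller variety defined over $k$. Any two such points are conjugate over $k$.

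### 3.1 The Two-Valued Collision Map

Label the free motion $t\mapsto q+tv$ by $x=(q,v)$. For a cylinder $c$ put $z=Pq-a$ and $w=Pv$, and define
$$E_c=w\cdot w,\qquad \Lambda_c=(z\cdot z)E_c-(z\cdot w)^2,\qquad \Delta_c=r^2E_c-\Lambda_c . \tag{3.1}$$

The polynomial $\Delta_c$ is irreducible. Indeed, as a polynomial in $z$ it has coprime coefficients, and it is a nonzero constant minus a quadratic form of rank $d-1$. For $d\ge3$ such a quadric does not factor. For $d=2$ a factorization would require $E_c$ to be a square.

Suppose $E_c\Delta_c\ne0$, and let $\mu$ be either square root of $\Delta_c$. The line meets the cylinder at time $t=(\mu-z\cdot w)/E_c$, with contact vector $\nu=z+tw$ and $\nu\cdot v=\mu$. The reflected line is
$$T_\mu x=\big(q+2t\mu\nu/r^2,\ \ v-2\mu\nu/r^2\big). \tag{3.2}$$
Physical collisions have $\mu<0$. For either root, $T_\mu$ conserves $E_c$, $z\wedge w$ and $\Delta_c$, and its inverse is $T_{-\mu}$. Its derivative, with $\mu$ regarded as a local branch of $\sqrt{\Delta_c}$, is
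$$DT_\mu=(O_\nu\oplus O_\nu)\,S_{-t}N_\nu S_t . \tag{3.3}$$
The points $x$ and $T_\mu x$ are algebraic over each other. Hence $T_\mu$ takes generic points to generic points, and generic points of hypersurfaces to generic points of hypersurfaces.

The map can be iterated explicitly. Suppose $\Lambda_c=\ell^2\neq0$, and put $\Omega=(wz^T-zw^T)/\ell$. Then $\Omega^2=-I$ on the plane of $z$ and $w$. For $\zeta=e^{\mathrm i\psi}\in\mathbb C^*$ and $s\in\mathbb C$, let $g_{\zeta,s}$ make the replacement
$$(z,w)\mapsto\big(e^{\psi\Omega}(z+sw),\ e^{\psi\Omega}w\big),$$
leaving the components orthogonal to $B_c$ unchanged. This is an action of $\mathbb C^*\times\mathbb C$. It conserves $E_c$ and $z\wedge w$, and it is polynomial in $\zeta^{\pm1}$ and $s$. We have
$$T_\mu^{\,j}x=g_{\rho^j,\,j\tau}\,x,\qquad \rho=\frac{\ell+\mathrm i\mu}{\ell-\mathrm i\mu},\qquad \tau=-\frac{2\mu}{E_c}. \tag{3.4}$$
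To check this for $j=1$, note that both sides conserve $z\wedge w$, lower $z\cdot w$ by $2\mu$, and send $w$ to $[(\ell^2-\mu^2)w+2\ell\mu\Omega w]/(r^2E_c)$. The general case follows because $\rho$ and $\tau$ are conserved.

Note that $g_{-1,0}$ is induced by the Euclidean reflection in the axis of $c$,
$$\sigma_c(q)=q-2(Pq-a). \tag{3.5}$$

Since $\rho+\rho^{-1}=2-4\Delta_c/(r^2E_c)$, the condition $\Delta_c/E_c\notin k$ ensures that $\rho$ is not a root of unity. It also ensures $\Lambda_c\ne0$. Exponential polynomials with distinct bases are linearly independent, which gives the following principle.

**(Z)** *If $\rho$ is not a root of unity, a polynomial in $\zeta^{\pm1}$ and $s$ that vanishes at $(\rho^j,j)$ for all even $j\ge0$ vanishes identically.*

### 3.2 Elementary Hypersurfaces

Consider the cylinders hit by one regular trajectory. Each has a boundary point outside the closures of all the others. We call the irreducible components of the sets $\{E_c\Delta_c=0\}$, for these cylinders, the *elementary hypersurfaces*.

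**Lemma 1.** *Let $H$ be an elementary hypersurface not contained in $\{E_c\Delta_c=0\}$. Then $\Delta_c$ is not a square in the function field of $H$, and $\Delta_c/E_c$ is not constant on $H$. The hypothesis holds for $H=\{\Delta_{c'}=0\}$ whenever $c'\ne c$.*

*Proof.* If $H\subset\{E_{c'}=0\}$, then $q$ is unconstrained on $H$. As a polynomial in $z$, $\Delta_c$ is a nonzero constant minus a nonzero quadratic form. Both conclusions follow.

Now let $H=\{\Delta_{c'}=0\}$ with $c'\neq c$. Its real points with $E_{c'}\ne0$ are smooth, and they are the lines tangent to $c'$. It suffices to show that $\Delta_c$ takes both signs on them. Indeed, $\Delta_c=h^2$ would imply $\bar h=\pm h$ and hence a constant sign. A constant ratio $\Delta_c/E_c$ would also give a constant sign.

For the positive sign, take a point inside $c$ and outside the closure of $c'$. The directions of the tangents from this point to $c'$ form a hypersurface in $X$. They cannot all lie in $\ker P$, which has codimension at least two. Any of them with $Pv\ne0$ has $\Delta_c>0$.

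For the negative sign, take $q\in\partial c'$ outside the closure of $c$, with normal $\nu'$. If $d\ge3$ or $\nu'\notin B_c$, there is $v\perp\nu'$ such that $w=Pv$ is nonzero and orthogonal to $z$. Then $\Delta_c=E_c(r^2-|z|^2)<0$. A small change of $v$ within $\nu'^\perp$ makes $E_{c'}\ne0$.

Since $q$ may vary in an open subset of $\partial c'$, the only remaining case is $d=2$ with $B_c=B_{c'}$. The cross-sections are then two disks in a plane, neither containing the other. Some supporting line of the disk of $c'$ misses the closed disk of $c$, and this gives $\Delta_c<0$. ∎

**Lemma 2.** *Let $y$ be a generic point of a hypersurface $H$, with $E_c\Delta_c\ne0$ at $y$. If both points $T_{\pm\mu}y$ lie on elementary hypersurfaces, then $H$ is elementary. If in addition $H=\{\Delta_{c'}=0\}$, then $B_{c'}\perp B_c$.*

*Proof.* The points $y_\pm=T_{\pm\mu}y$ are generic points of elementary hypersurfaces $H_\pm$, to which Lemma 1 applies. Thus the two images of $y_+$ are conjugate over $k(y_+)$. One of them is $y$, so both are generic points of $H$. The same holds for $y_-$.

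It follows that both branches of the collision map take generic points of $H$ to generic points of $H_+$ or $H_-$, and take the latter back to $H$. Hence all iterates $T^j_\mu y$ lie in $H\cup H_+\cup H_-$.

By Lemma 1, the value of $\Delta_c/E_c$ at $y$ is not in $k$. By Eq. (3.4) and (Z), the whole orbit $\{g_{\zeta,s}y\}$ lies in this union. The orbit is irreducible, so it lies in a single member. It contains $y$ and $y_\pm$, each of which lies on only one hypersurface defined over $k$. Therefore $H=H_+=H_-$, and
$$g_{\zeta,s}y\in H\quad\text{for all }\zeta,s. \tag{3.6}$$

Now let $H=\{\Delta_{c'}=0\}$ and $y=(q,v)$. The coordinates of $v$ are then algebraically independent over $k$. Taking $\zeta=1$ in Eq. (3.6) gives $\Delta_{c'}(q+sPv,v)=0$ for all $s$. The coefficient of $s^2$ is minus the Gram determinant of $P'Pv$ and $P'v$, so this determinant vanishes identically in $v$.

These two vectors are thus linearly dependent for every real $v$. As $P'$ has rank at least two, $P'P=\alpha P'$ for a scalar $\alpha$. Multiplying on the right by $P$ shows that $P'P=0$ or $\alpha=1$.

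If $\alpha=1$, then $P=P'$, since the ranks are equal. Equation (3.6) with $(\zeta,s)=(-1,0)$ shows that $\sigma_c$ preserves the tangent lines of $c'$. The cylinders are then coaxial, so one contains the other. This is impossible, since $\Delta_c(y)\neq0$ implies $c\ne c'$. Hence $P'P=0$. ∎

### 3.3 Independence of the Collision Roots

Lift a regular trajectory to $X$. Let $x_0,x_1,\dots$ label its free flights, and let $c_i$ and $\mu_i$ be the cylinder and root leading from $x_{i-1}$ to $x_i$. Put
$$K_i=k(x_i),\qquad L_m=K_0(\mu_1,\dots,\mu_m)=K_m(\mu_1,\dots,\mu_m).$$

**Lemma 3.** *If $x_0$ is generic, then $[L_m:K_0]=2^m$ for every $m$.*

*Proof.* The case $m=0$ is trivial. Assume the statement for all segments with $m$ collisions. Applied to the time-reversed segment, it gives $[L_m:K_m]=2^m$. Write $c'=c_{m+1}$. We must show that $\Delta_{c'}(x_m)$ is not a square in $L_m$.

Let $y_m$ be a generic point of $H=\{\Delta_{c'}=0\}$. We first construct $y_{m-1},\dots,y_0$ such that $y_{i-1}$ is one of the two images of $y_i$ under the collision map of $c_i$, and
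$$E_{c_i}(y_i)\,\Delta_{c_i}(y_i)\ne0,\qquad 1\le i\le m. \tag{3.7}$$

Let $j\le m$ be the last index with $B_{c_j}\not\perp B_{c'}$, or $j=0$ if there is none. Collisions with $i>j$ conserve $\Delta_{c'}$. For these we choose either root, and remain at generic points of $H$. Lemma 1 gives Eq. (3.7).

If $j\geq1$, then $c_j\ne c'$. Otherwise the projection of the physical trajectory on $B_{c'}$ would leave a ball along a straight line and then hit it again. So Eq. (3.7) also holds for $i=j$. By Lemma 2 we may choose $y_{j-1}$ off all elementary hypersurfaces. The first part of that lemma allows the same choice at every remaining step. This establishes Eq. (3.7).

Now embed $K_m$ in the field of meromorphic germs at $y_m$, sending $x_m$ to the coordinate functions. Since $[L_m:K_m]=2^m$, the successive extensions by $\mu_m,\dots,\mu_1$ are all quadratic. At each step the embedding may therefore be extended using *either* square root of the image of $\mu_i^2$.

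Inductively, the image of $x_i$ is holomorphic with value $y_i$. By Eq. (3.7) both square roots are holomorphic. We select the one for which the image of $x_{i-1}$ has value $y_{i-1}$.

This embeds $L_m$ in the field of germs. There $\Delta_{c'}$ has a simple zero along a smooth hypersurface, so it is not a square. ∎

## 4 Covariant Algebraic Structures

In this section all speeds are allowed, and we use the finite invariant measure $e^{-|v|^2}dq\,dv$. Let $\mathcal P$ be the space of complex polynomials, of degree at most a fixed bound, in a fixed number of vectors of $X\oplus X$. A linear map $M$ of $X\oplus X$ acts on $\mathcal P$ by substitution in every argument. We write $M^*$ for this action and for the induced actions on exterior and symmetric powers.

**Proposition.** *Let $Y_\xi\subset\mathcal P$ be a measurable family of subspaces with $Y_\xi=(D_\xi\phi^1)^*Y_{\phi^1\xi}$. Suppose that $Y_\xi$ has a basis whose coefficients are algebraic over $k(\xi)$. Then $Y_\xi$ is invariant under $Sp(\mathcal T_\xi)$ for almost every $\xi$.*

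The proof occupies Secs. 4.1–4.4. We fix a generic, regular $\xi$ for which (C) holds after every time, and for which the applications of Poincaré recurrence below are valid.

### 4.1 Rationality

Put $Y_0=Y_\xi$ and define $Y_i$ by $Y_{i-1}=(DT_{\mu_i})^*Y_i$. Identify $Y_i$ with its Plücker point, and let
$$\kappa_i=[K_i(Y_i):K_i].$$
We show that $\kappa_i$ is eventually constant.

The degrees $[L_i(Y_0):L_i]$ do not increase, so they are eventually constant. From then on, Lemma 3 gives $[L_i(Y_0):L_{i-1}(Y_0)]=2$. Thus $\mu_i$ does not belong to $L_{i-1}(Y_0)$, nor to its subfield $K_{i-1}(Y_{i-1})$.

Let $K'_i=K_{i-1}(\mu_i)=K_i(\mu_i)$. The matrix $DT_{\mu_i}$ has entries in $K_i'$, so for large $i$
$$\kappa_{i-1}=[K_i'(Y_{i-1}):K_i']=[K_i'(Y_i):K_i']\le\kappa_i . \tag{4.1}$$

On the other hand, put $\kappa(\xi)=[k(\xi,Y_\xi):k(\xi)]$. This function is measurable, because it is determined by which of countably many polynomials over $k$ vanish at $(\xi,Y_\xi)$. If an integer time $m$ falls in the $i$th flight, then $\phi^m\xi$ differs from $S_mx_i$ by a lattice translation, and hence $\kappa_i=\kappa(\phi^m\xi)$. By recurrence, $\kappa_i=\kappa(\xi)$ for infinitely many $i$. Therefore $\kappa_i=\kappa(\xi)$, and equality holds in Eq. (4.1), for all large $i$.

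Multiply together the Plücker vectors of the $\kappa$ conjugates of $Y_i$ over $K_i$. The product is a point of the projective space of $\mathrm{Sym}^\kappa(\bigwedge^{\dim Y}\mathcal P)$ defined over $K_i$. It therefore equals $R_i(x_i)$ for a rational map $R_i$ defined over $k$.

Equality in Eq. (4.1) means that neither $Y_{i-1}$ nor $Y_i$ loses any conjugates when its ground field is enlarged to $K_i'$. So $(DT_{\mu_i})^*$ matches the two sets of conjugates, and
$$R_{i-1}(x)=DT_\mu(x)^*\,R_i(T_\mu x) \tag{4.2}$$
at $(x,\mu)=(x_{i-1},\mu_i)$. This is a generic point of the irreducible variety $\mu^2=\Delta_{c_i}(x)$. Consequently Eq. (4.2) holds identically, **for both roots**.

### 4.2 Reflection in the Cylinder Axes

Let $x$ be generic. Apply Eq. (4.2) at $(x,\mu)$ and at $(T^2_\mu x,-\mu)$, and eliminate $R_i$. Iteration gives
$$R_{i-1}(x)=DT^j_\mu(x)^*\,R_{i-1}(T^j_\mu x)\qquad\text{for all even } j\ge0. \tag{4.3}$$

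Differentiating Eq. (3.4) shows that $DT^j_\mu(x)=M(\rho^j,j)$, where
$$M(\zeta,s)=\partial_xg+s\,\zeta\,\partial_1g\otimes\frac{d\rho}{\rho}+s\,\partial_2g\otimes d\tau .$$
Here $\partial_1$ and $\partial_2$ refer to the two group parameters, and all derivatives are evaluated at the parameters $(\zeta,s\tau)$. The matrix $M$ is polynomial in $\zeta^{\pm1}$ and $s$.

Represent $R_{i-1}$ by a vector $\tilde R$ of polynomials. Proportionality of $\tilde R(x)$ and $M(\zeta,s)^*\tilde R(g_{\zeta,s\tau}x)$ is then a polynomial condition on $(\zeta^{\pm1},s)$. By Eq. (4.3) and (Z), it holds for all $(\zeta,s)$.

At $(\rho,1)$ we obtain Eq. (4.3) with $j=1$. Comparison with Eq. (4.2) gives $R_i=R_{i-1}$. At $(-1,0)$ we obtain invariance of $R_{i-1}$ under $\sigma_{c_i}$.

Thus a single rational map $R$ describes all sufficiently late flights. Let $\mathcal C$ be the family of cylinders hit at these late times. Let $G$ be the group of real Euclidean motions $q\mapsto Oq+b$ such that
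$$R(q,v)=(O\oplus O)^*R(Oq+b,Ov).$$
We have shown that $\sigma_c\in G$ for all $c\in\mathcal C$.

### 4.3 Translation Invariance

We now show that $G$ contains every translation.

The group $G$ is real algebraic. Its translations therefore form a linear subspace $X_0\subset X$, which is invariant under the linear parts of $G$. These linear parts form a semialgebraic, hence closed, subgroup of $O(X)$. So $G/X_0$ is compact, and its affine action on $X/X_0$ has a fixed point, represented by some $q_0\in X$.

Let $Q$ be the orthogonal projection onto $X_0^\perp$. Applying these facts to $\sigma_c$ gives
$$QP=PQ,\qquad Q(Pq_0-a)=0\qquad\text{for all }c\in\mathcal C. \tag{4.4}$$

We use a virial argument of the kind familiar from collision estimates [18]. Along the lifted trajectory put
$$F(t)=\tfrac12|Q(q(t)-q_0)|^2 .$$
In free flight $\ddot F=|Qv|^2$. At a late collision $v$ changes by a positive multiple of $\nu$, and Eq. (4.4) gives
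$$Q(q-q_0)\cdot\nu=Q\big(\nu-(Pq_0-a)\big)\cdot\nu=|Q\nu|^2\ge0 .$$
Hence $F$ is convex at late times.

Choose a late time $t_0$ in free flight. By (C), the trajectory subsequently hits a finite family of cylinders whose bases span $X$. By recurrence, there are times $t_m\to\infty$ and lattice vectors $b_m$ such that
$$(q(t_m)-b_m,\ v(t_m))\to(q(t_0),\ v(t_0)).$$
For large $m$, regularity implies that the trajectory also hits the translates of this finite family by $b_m$. Comparing Eq. (4.4) for a cylinder and its translate gives $PQb_m=0$. Since the bases span $X$, we have $Qb_m=0$.

Thus $F(t_m)\to F(t_0)$. A convex function with this property is constant on $[t_0,\infty)$, so $v(t_0)\in X_0$. Membership of $X_0$ is expressed by polynomial equations over $k$, and $v(t_0)$ is generic. Hence $X_0=X$, and $R=R(v)$ is independent of position.

### 4.4 Symplectic Invariance

Take $c\in\mathcal C$, a real contact vector $\nu\in B_c$ with $|\nu|=r$, and a real time $t$. Let $v$ be real, with $\nu\cdot v\ne0$, and suppose that $R$ is defined at $v$ and $O_\nu v$.

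We may position a line of velocity $v$ so that it meets $c$ at time $t$ with contact vector $\nu$. We may equally position it so that the contact vector is $-\nu$. The two collisions have roots of opposite sign and the same outgoing velocity.

Put $\Gamma=S_{-t}N_\nu S_t$. By Eq. (2.3), replacing $\nu$ by $-\nu$ inverts $\Gamma$. Equations (3.3) and (4.2) therefore give
$$R(v)=(\Gamma^{\pm1})^*(O_\nu\oplus O_\nu)^*R(O_\nu v) \tag{4.5}$$
for both signs. So $\Gamma^2$ fixes $R(v)$. The unipotent one-parameter group $\Gamma^s$ is polynomial in $s$, and hence all of it fixes $R(v)$. Equation (4.5) then shows that $O_\nu\in G$.

These reflections force $O(X)\subset G$. To see this, start from $O(B_c)\subset G$. Suppose that $O(B)\subset G$ for a proper subspace $B\supset B_c$. By (C), some base in $\mathcal C$ contains a contact vector $\nu$ lying neither in $B$ nor in $B^\perp$. Put $B'=B+\mathbb R\nu$.

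The Lie algebra of $G\cap O(B')$ contains $\mathfrak{so}(B)$ and the different algebra $\mathfrak{so}(O_\nu B)$. The quotient $\mathfrak{so}(B')/\mathfrak{so}(B)\simeq B$ is irreducible under $O(B)$. So this Lie algebra is $\mathfrak{so}(B')$, and $O(B')\subset G$. Induction gives $O(X)\subset G$.

Now let $v$ be the velocity of a late flight. The map $R$ is defined on the whole orbit $O(X)v$, so Eq. (4.5) applies to all $\nu$ with $\nu\cdot v\neq0$. The generator of $\Gamma^s$ is a quadratic polynomial in $t$. Its constant and leading coefficients show that the Lie algebra of the stabilizer of $R(v)$ contains
$$\begin{pmatrix}0&0\\ \Theta&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&\Theta\\0&0\end{pmatrix} \tag{4.6}$$
for $\Theta=\Theta_\nu$.

The matrices $\Theta$ with this property form a vector space invariant under conjugation by $O(v^\perp)$. Let $\nu$ tend to a contact vector $\nu_0\perp v$. By Eq. (2.2),
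$$\mu\,\Theta_\nu\to-2E_c\,\nu_0\nu_0^T/r^2\neq0 .$$
The vector space therefore contains every symmetric matrix on $v^\perp$. The corresponding matrices (4.6) generate the symplectic Lie algebra.

Thus the symplectic group of $v^\perp\oplus v^\perp$ fixes $R(v)$. By unique factorization it permutes the finitely many factors of $R(v)$. Being connected, it fixes each factor, and in particular $Y_i$. Transporting back to time zero by the symplectic maps (3.3) proves the Proposition. ∎

### 4.5 Proof of Theorem 3

Extend $f$ and the spaces $Z^b$ to all speeds by pulling back under
$$(q,v)\mapsto(q,\ v_0v/|v|),\qquad(\delta q,\delta v)\mapsto(\delta q,\ v_0\,\delta v/|v|).$$
Between any two shells, this rescales time and multiplies $\omega$ by a constant. The assertion is therefore the same on every shell, and it suffices to prove it for Lebesgue almost every $(q,v)$. Choose $k$ to contain $v_0$ and the coefficients of $f$.

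Let $A$ be the set of states at which $f(\xi;\cdot)$ vanishes on $\prod_bZ^b_\xi$, and put
$$Y_\xi=\operatorname{span}\big\{(D_\xi\phi^m)^*f(\phi^m\xi;\cdot):\ m\in\mathbb Z,\ \phi^m\xi\in A\big\}.$$
This family is measurable and covariant under $\phi^1$. Each generator has coefficients algebraic over $k(\xi)$, and finitely many generators form a basis. The Proposition therefore applies.

Every element of $Y_\xi$ vanishes on $\prod_bZ^b_\xi$, by covariance of the $Z^b$. For almost every $\xi\in A$, the space $Y_\xi$ contains $g^*f(\xi;\cdot)$ for all $g\in Sp(\mathcal T_\xi)$. This is the assertion. ∎

## 5 Lyapunov Mode Dynamics

### 5.1 Forward Exponents

Let $W_b$ be the Oseledec space with exponent $\lambda_b$. We call a basis with $u_b\in W_b$ an *Oseledec basis*. Angles between complementary sums of Oseledec spaces decay at most subexponentially [17]. Hence the rate of a vector under $\Phi_t$ is the largest $\lambda_b$, with $b>p$, for which its $b$th coordinate is nonzero. This gives the following criterion.

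**(R)** *If the coordinates $p+1,\dots,p+m$ in some Oseledec basis map $H$ isomorphically onto $\mathbb R^m$, then $\Phi_t$ has rates $\lambda_{p+1},\dots,\lambda_{p+m}$ on $H$.*

By Theorem 3, it will be enough to test this criterion on one convenient symplectic image of an Oseledec basis. Since $\omega$ pairs only spaces with opposite exponents, there is an Oseledec basis $e_b$ with
$$\omega(e_b,e_{b'})=(-1)^b\,\delta_{b+b',\,2n+1}. \tag{5.1}$$
There is also an orthonormal basis $o_b$ of $\mathcal T_\xi$ with these same products.

Define $\Sigma o_b=o_{b-1}$, with $o_0=0$. Equation (5.1) shows that $\omega(\Sigma\,\cdot,\cdot)+\omega(\cdot,\Sigma\,\cdot)=0$. Therefore, for every real $\theta$, the basis
$$u_b(\theta)=e^{-\theta\Sigma}o_b \tag{5.2}$$
is the image of $(e_b)$ under an element of $Sp(\mathcal T_\xi)$. Gram–Schmidt orthogonalization of this basis returns $(o_b)$.

For $h=\sum_b h_bo_b$, put $\pi_h(\theta)=\sum_bh_b\,\theta^{b-1}/(b-1)!$. Then
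$$h=\sum_b\pi_h^{(b-1)}(\theta)\,u_b(\theta), \tag{5.3}$$
where the superscript denotes differentiation. Determinants of consecutive coordinates in the basis (5.2) are thus Wronskians. The Wronskian of linearly independent polynomials is not identically zero.

*Proof of Theorem 1.* For vectors $u_1,\dots,u_{2n}$, let $\tilde u_b$ be the $b$th unnormalized Gram–Schmidt vector multiplied by the Gram determinant of $u_1,\dots,u_{b-1}$. It is a polynomial in the $u$'s. Given $p<b_1<\dots<b_m$, let $f$ be the Gram determinant of
$$u_1,\dots,u_p,\quad\tilde u_{b_1},\dots,\tilde u_{b_m},\quad u_{p+m+1},\dots,u_{2n}.$$
Then $f\neq0$ exactly when $(u_b)$ is a basis and the coordinates $p+1,\dots,p+m$ of the $\tilde u_{b_i}$ have nonzero determinant.

For the basis (5.2) we have $\tilde u_b=o_b$. By Eq. (5.3), the determinant is the Wronskian of the monomials $\theta^{b_i-p-1}/(b_i-p-1)!$. It is nonzero for some $\theta$.

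Apply Theorem 3 with $Z^b=W_b$. For almost every $\xi$, it follows that $f$ is nonzero on some Oseledec basis. There are only finitely many choices of $p$ and the $b_i$, so one null set serves for all.

Take the $b_i$ to be the indices belonging to the exponents $\lambda^{(j)}$ with $j\in\mathcal S$. For an Oseledec basis, the vectors $\tilde u_{b_i}$ span $U^{\mathcal S}_\xi$ by Eq. (2.4). Criterion (R) completes the proof. ∎

*Proof of Theorem 2.* From a fixed basis of $H$, choose $m$ vectors whose projections form a basis of $H_\xi$. There are finitely many choices, and on the energy shell the projections are polynomial in $v$. Let $f$ be the Gram determinant of these projections together with $u_{m+1},\dots,u_{2n}$.

By Eq. (5.3), $f$ is nonzero on the basis (5.2) for some $\theta$. By Theorem 3, for almost every $\xi$ it is not identically zero on $\prod_bW_b$. Bases are dense in this product, so $f$ is nonzero on some Oseledec basis. Now apply (R) with $p=0$. ∎

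Thus every fixed nonzero vector of $X\oplus X$ almost surely has forward exponent $\lambda_1$. An example, for identical disks, is the transverse pattern $\delta y_i=\cos(2\pi i/N)$.

### 5.2 Lyapunov Mode Stability

**Corollary.** *For almost every $\xi$ the following statements hold.*

1. *Every vector of $U^{(j)}_\xi$ outside a proper subspace has forward exponent $\lambda^{(1)}$. In particular, $U^{(j)}_\xi=W^{(j)}_\xi$ if and only if $j=1$.*

2. *A nonzero sum $U^{\mathcal S}$ is preserved by the tangent flow along the forward trajectory if and only if $\mathcal S=\{1,\dots,j\}$ for some $j$.*

3. *If $j_0<j\le l-j_0$, then every $\delta\eta\in U^{(j)}_\xi$ outside two proper subspaces satisfies*
$$\log\|\Phi_t\,\delta\eta\|+\log\|\Phi_tJ\delta\eta\|=2\lambda^{(j_0+1)}\,t+o(t). \tag{5.4}$$

4. *No two Oseledec spaces in $\mathcal T_\xi$ are orthogonal.*

*Proof.* Statement 1 is Theorem 1 with $j_0=0$ and $\mathcal S=\{j\}$. Statement 3 follows by applying that theorem to $U^{(j)}$ and to $JU^{(j)}=U^{(l+1-j)}$.

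For statement 2, note that the tangent flow is block triangular with respect to the Gram–Schmidt spaces. The determinant of its $j$th diagonal block grows at rate $\lambda^{(j)}\dim U^{(j)}$. If $U^{\mathcal S}$ is preserved, its volume therefore grows at rate $\sum_{j\in\mathcal S}\lambda^{(j)}\dim U^{(j)}$. By Theorem 1 this rate is $\lambda_1+\dots+\lambda_m$, so $\mathcal S$ is an initial segment. The converse is the covariance of $V^{(j)}$.

For statement 4, take $f=u_1\cdot u_2$ in Theorem 3. Given nonzero $u_1,u_2$, choose $e$ with $\omega(e,u_1)\,\omega(e,u_2)\ne0$. The symplectic map $u\mapsto u+\theta\,\omega(e,u)e$ makes $f$ nonzero for large $\theta$. ∎

These statements decide the proposals of Ref. [6, Secs. 4.2–4.4]. By statement 2, the span of the modes is not invariant as long as there are faster, non-modal vectors. By statement 1, the nonzero mode spaces are then not Oseledec spaces.

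The proposed dynamics also predicts that the left side of Eq. (5.4) equals $\frac12\log(1+\beta^2t^2)$ for a constant $\beta$. The true growth is linear. Its slope is twice the largest exponent that has not been projected out, and it is the same for every mode pair. Approximately linear growth was seen for the longitudinal modes in Ref. [6, Sec. 5.4], where numerical instability was suggested as a cause. Equation (5.4) shows that linear growth also occurs at long times in exact arithmetic.

## 6 Conclusion

The Oseledec spaces of a hard-ball system almost surely satisfy only the polynomial identities imposed by the symplectic form. This determines the forward exponents of every sum of Gram–Schmidt spaces and of every prescribed set of tangent vectors. The covariance of the zero modes does not extend to the other mode spaces.

These results concern a fixed number of particles and the limit $t\to\infty$. They do not estimate the size of the fast components of a mode, nor do they determine the multiplicities of the exponents. Approximate descriptions of the modes over finite times [4, 6, 7] remain compatible with them.

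## Appendix A: Connectivity of the Collisions

### A.1 Periodic Boundaries

The bases belonging to two pairs with a common ball are not orthogonal. The bases belonging to the edges of a connected graph on the $N$ balls span $X$. Condition (C) therefore follows if the collision graph is almost surely connected. This is a weak ball-avoiding theorem of the type proved in Ref. [10]. We include a proof for an arbitrary flat torus.

Divide the balls into two nonempty groups and choose one ball from each. Let the groups evolve independently, passing through each other, with no restriction on energy or momentum. Add $b$ to all positions and $u$ to all velocities in the first group. At an integer time $m$, this adds $b+mu$ to the relative position of the chosen balls.

If $b$ and $u$ are independent and uniform modulo the periods, these shifts are uniform and pairwise independent. The events that the chosen balls overlap at times $m=1,2,\dots$ are then pairwise independent, with a common positive probability. By Chebyshev's inequality, one of them occurs for almost every $(b,u)$.

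These transformations preserve Lebesgue measure. By Fubini's theorem, an overlap occurs for almost every initial state. The true dynamics agrees with the independent dynamics until the groups first collide, so such a collision occurs almost surely. This property is unchanged by Galilean transformations and by rescaling the velocities. It therefore holds almost everywhere on each reduced energy shell.

### A.2 The HP Quasi-One-Dimensional System

Consider $N\ge3$ identical disks of diameter $\sigma$, in a channel so narrow that their order is fixed and only neighbours collide. Unfold the reflections of the disk centres at the end walls. The excluded regions become the cylinders $|q_i-\gamma q_j|<\sigma$, where $\gamma$ ranges over the group generated by the wall reflections and the period in $y$. After removing uniform translations in $y$, we obtain a cylindric billiard with $d=2$. The folding map is a finite covering and a local symplectic isometry, so the Lyapunov spaces correspond.

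For $j<N$, the total $x$-momentum of disks $1,\dots,j$ increases when disk 1 hits the wall. It decreases when disks $j$ and $j+1$ collide, and is otherwise constant. If either type of event ceased, this momentum would be eventually monotone, and hence constant by recurrence. The channel has finite length, so the constant would be zero. That is an event of measure zero.

Thus all neighbouring pairs collide infinitely often, and disk 1 hits the wall infinitely often. Between successive wall hits it must collide with disk 2, which never touches a wall. Both linear parts of $\gamma$ therefore occur for the pair $(1,2)$.

The two corresponding bases share the direction $y_1-y_2$, and their span contains the directions $x_1$ and $x_2$. Together with the bases of the remaining neighbouring pairs they span $X$. Bases of consecutive pairs are not orthogonal, so (C) holds.
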